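# Symmetries of radiative spacetimes with a local null infinity – classification without axial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Lie algebras of Killing vectors that are compatible with gravitational radiation in an electrovacuum spacetime admitting only a piece of smooth null infinity. Axial symmetry, compact cuts and inheritance of the symmetries by the Maxwell field are not assumed. There are at most three Killing vectors. The algebra is trivial, one-dimensional, locally boost-rotational, two-dimensional non-Abelian, or of Bianchi type V or VII$_h$, and each case occurs in vacuum. The solutions of the Einstein–Maxwell equations invariant under three Killing vectors are determined completely near infinity. Purely electromagnetic radiation allows four Killing vectors, but only in one family of plane-symmetric Vaidya metrics.

PACS: 04.20.Ha, 04.30.-w, 04.20.Jb

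## I. INTRODUCTION

Few symmetries can coexist with gravitational radiation escaping to infinity. The best known result of this kind is the central theorem of the review by Pravda and Pravdová [1]. It concerns axially symmetric electrovacuum spacetimes with a "piece" of null infinity $\mathcal J$ and a second Killing vector that forms a two-dimensional algebra with the axial one. If such a spacetime radiates, the second vector is a boost.

This was proved by Bičák and Schmidt [2] for vacuum spacetimes with hypersurface orthogonal Killing vectors, and by Bičák and Pravdová [3,4] for electrovacuum spacetimes. It was later extended to null dust [5] and to polyhomogeneous $\mathcal J$ [6]. All these works start from axial symmetry.

Without axial symmetry, isometries have been studied under global assumptions. Ashtekar and Xanthopoulos [7] and Ashtekar and Schmidt [8] take $\mathcal J$ with spherical cuts, and Paetz [9] takes a regular timelike infinity. On a mere piece of $\mathcal J$ there is no Bondi four-momentum, and the asymptotic symmetries include all local conformal maps of a cut [10]. The global arguments therefore do not apply.

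Here we solve the problem on an arbitrarily small piece of $\mathcal J$, with no symmetry assumed in advance.

* A gravitationally radiative spacetime has at most three Killing vectors. We list the possible algebras, give exact normal forms, and realize each algebra in vacuum (Theorem 1). The uniqueness of the boost follows, without the assumption that the algebra is two-dimensional.
* The radiative Einstein–Maxwell fields invariant under three Killing vectors form a finite-parameter family, given by convergent series (Theorem 2).
* Electromagnetic radiation allows at most four Killing vectors, and we determine the case of equality (Theorem 3).

The proof fixes a frame by means of curvature, as in the Cartan–Karlhede method [11], but does so on $\mathcal J$. The curvature used is the radiative part of the Weyl tensor of Geroch [12] and Ashtekar [13], recently interpreted as a Carroll–Cotton tensor [14]. Three of the algebras that survive this step are then excluded by the mass-loss formula on a single generator.

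The vacuum solutions of Theorem 2 with spacelike orbits are known as cosmological models [15,16]. Their characterization by radiation is new, to our knowledge. Polyhomogeneous $\mathcal J$ is not treated.

Section II contains the general theory. Part A classifies the algebras, part B describes the spacetimes with three Killing vectors, and part C deals with electromagnetic radiation. Section III gives the examples which show that the results are sharp.

The signature is $+2$, and the Einstein equations are $R_{ab}=8\pi T_{ab}=2F_{ac}F_b{}^c-\frac12 g_{ab}F_{cd}F^{cd}$.

## II. GENERAL THEORY

### A. Locally asymptotically flat spacetimes and radiation

#### 1. The Bondi method on a piece of null infinity

**Definition 1.** A connected solution $(\mathcal M,g,F)$ of the Einstein–Maxwell equations *admits a piece of $\mathcal J$* if $\mathcal M$ is the interior of a smooth manifold with non-empty boundary $\mathcal J$, carrying a smooth function $\Omega$ such that:

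* $\Omega>0$ on $\mathcal M$, while $\Omega=0$ and $d\Omega\ne0$ on $\mathcal J$;
* $\hat g=\Omega^2g$ extends to $\mathcal J$ as a smooth Lorentzian metric, and $F$ extends as a smooth two-form.

Nothing is required of the topology of $\mathcal J$. We recall some standard facts, all of which are local [10,12,17].

The boundary $\mathcal J$ is null, with generator $n^a=\hat g^{ab}\partial_b\Omega$ and degenerate metric $q$. The Weyl tensor of $\hat g$ need not vanish there, but it satisfies
$$\hat C_{abcd}\,n^d=0\quad\text{on }\mathcal J. \tag{1}$$

Locally $\Omega$ can be chosen so that $\mathcal L_nq=0$. Then $q$ is a metric on the two-dimensional space of generators, with coordinates $x^A$, covariant derivative $D_A$ and Gauss curvature $K$. Together with a function $u$ such that $n(u)=1$, this choice is called a *Bondi frame*. One may still replace $(q,n)$ by $(\omega^2q,\omega^{-1}n)$ for any $\omega(x^A)>0$, and add any function of $x^A$ to $u$.

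A Bondi frame uniquely determines Bondi–Sachs coordinates near a point of $\mathcal J$. The cuts $u=\text{const}$ are continued into $\mathcal M$ as null hypersurfaces, $x^A$ is kept constant along their rays, and $r$ is the luminosity distance. The metric is
$$g=-e^{2\beta}\Big(\frac Vr\,du^2+2\,du\,dr\Big)+r^2h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu), \tag{2}$$
where $\det h=\det q$, the functions $\beta$ and $U^A$ vanish on $\mathcal J$, and
$$h_{AB}=q_{AB}+\frac{\sigma_{AB}}r+O(r^{-2}),\qquad V=Kr-2M+O(r^{-1}).$$

Let $X_A=F_{uA}|_{\mathcal J}$ be the electromagnetic news. The mass aspect $M$ obeys
$$\partial_u\Big(M-\tfrac14D^AD^B\sigma_{AB}\Big)=\tfrac14D^AD_AK-\tfrac18\,\sigma_{AB,u}\,\sigma^{AB}{}_{,u}-X_AX^A . \tag{3}$$
For general $q$ see [10]. The Maxwell field enters only through $4\pi r^2T_{uu}\to X_AX^A$, as in [3,17].

By (1), the tensor $\Omega^{-1}\hat C_{abc}{}^d\,\partial_d\Omega$ is smooth up to $\mathcal J$. Let $\mathcal K_{abc}$ be its pull-back to $\mathcal J$, and put $\mathcal R_{bc}=n^a\mathcal K_{abc}$. Then $\mathcal K_{abc}n^c=0$, and $\mathcal R$ is a symmetric trace-free form on $T\mathcal J/n$. It is the radiative $r^{-1}$ part of the Weyl tensor. In any Bondi frame, up to the sign convention for curvature,
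$$\mathcal R_{AB}=\tfrac12\,\sigma_{AB,uu}. \tag{4}$$

**Definition 2.** A point of $\mathcal J$ is *radiative* if $\mathcal R\neq0$ there. The spacetime is *gravitationally radiative* if it has such a point.

This is the criterion used in [1,3]. A time-independent news $\sigma_{AB,u}$, such as that of a cosmic string, does not count as radiation.

#### 2. Killing vectors and the geometry induced by radiation

Let $\mathfrak g$ be the Lie algebra of all Killing vectors of $g$. They preserve $T_{ab}$ but need not preserve $F$.

Each $\xi\in\mathfrak g$ satisfies
$$\mathcal L_\xi\hat g=2\psi\hat g,\qquad \xi(\Omega)=\psi\,\Omega \tag{5}$$
for some function $\psi$. The conformal Killing data $(\xi_a,\hat\nabla_{[a}\xi_{b]},\psi,\partial_a\psi)$ are parallel for a linear connection built from $\hat g$, which is smooth up to the boundary. Hence $\xi$ and $\psi$ extend smoothly to $\mathcal J$ [12]. By (5), $\xi$ is tangent to $\mathcal J$.

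The restriction of $\xi$ to any open subset of $\mathcal J$ determines $\xi$. Indeed, suppose it vanishes. Then $\hat\nabla_a\xi_b=n_av_b$ there, and $n_{(a}v_{b)}=\psi\hat g_{ab}$ forces $\psi=0$ and $v=0$ by comparison of ranks. Differentiating $\hat\nabla_{[a}\xi_{b]}=0$ along a vector $t$ tangent to $\mathcal J$ gives $t_{[a}\partial_{b]}\psi=0$. Since $t$ is arbitrary, $d\psi=0$. All the data vanish, so $\xi=0$.

We say that a tensor on $\mathcal J$ has *weight* $j$ if its Lie derivative along every $\xi\in\mathfrak g$ is $j\psi$ times itself. By (5), $q$ has weight $2$ and $n$ has weight $-1$. In a Bondi frame this means
$$\xi|_{\mathcal J}=Y+\big(\psi u+\alpha(x^A)\big)\partial_u,\qquad \mathcal L_Yq=2\psi q, \tag{6}$$
where $Y$ is a vector field on the space of generators. In an isothermal coordinate $z=x+iy$ we identify $Y$ with a holomorphic field $Y(z)\partial_z$. The projection $\xi\mapsto Y$ is a homomorphism of real Lie algebras.

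**Proposition 1.** *If $\psi$ and $\alpha$ in (6) are constant, then in the associated Bondi–Sachs coordinates*
$$\xi=Y+(\psi u+\alpha)\,\partial_u-\psi\,r\,\partial_r$$
*holds exactly.*

*Proof.* The local flow of $\xi$ permutes the cuts $u=\text{const}$. Since it consists of isometries, it also permutes the null hypersurfaces through these cuts, and their rays. Thus $\xi(u)$ and $\xi(x^A)$ do not depend on $r$. The flow preserves the area form $r^2\,\mathrm{vol}_q$ of the cross-sections of these hypersurfaces, which gives $\xi(r)=-\psi r$. ∎

**Proposition 2.** *A non-zero Killing vector does not vanish at any radiative point. In particular, $\dim\mathfrak g\le3$ in a gravitationally radiative spacetime.*

*Proof.* The tensor $\hat C_{abc}{}^d$ is invariant under $\xi$, so (5) gives
$$\mathcal L_\xi\big(\Omega^{-1}\hat C_{abc}{}^d\partial_d\Omega\big)=\hat C_{abc}{}^d\partial_d\psi .$$
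By (1), on $\mathcal J$ the Weyl tensor is zero or of type N with principal direction $n$. Hence $n_{[e}\hat C_{ab]cd}=0$, and the right-hand side has zero pull-back. Therefore $\mathcal K$ has weight $0$ and $\mathcal R$ has weight $-1$.

At a radiative point, complete $n$ to a basis $(n,e_1,e_2)$ of $T\mathcal J$. Each plane transverse to $n$ is spanned by vectors $e_A+b_An$, and
$$\mathcal K(e_1+b_1n,\,e_2+b_2n,\,\cdot)=\mathcal K(e_1,e_2,\cdot)+b_1\mathcal R(e_2,\cdot)-b_2\mathcal R(e_1,\cdot).$$
A non-zero symmetric trace-free $2\times2$ matrix is invertible. So this expression vanishes for exactly one plane.

These planes form a smooth field preserved by $\mathfrak g$. The one-form $\tau$ that annihilates them and satisfies $\tau(n)=1$ therefore has weight $1$. The positive function $\chi=(\mathcal R_{AB}\mathcal R^{AB})^{1/6}$ has weight $-1$. Consequently every Killing vector preserves
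$$G=\chi^2(q+\tau\otimes\tau),\qquad \chi^{-1}n,\qquad \chi^{-1}\mathcal R, \tag{7}$$
and $G$ is a Riemannian metric on the radiative part of $\mathcal J$.

Suppose $\xi$ vanishes at a radiative point $p$. Its linearization on $T_p\mathcal J$ is $G$-skew and annihilates $n$, so it is a rotation of the plane $\ker\tau$. It also preserves the non-zero trace-free form $\mathcal R$, so it is zero. A Killing vector of $G$ with vanishing one-jet is zero near $p$, and hence $\xi=0$. ∎

#### 3. Symmetries of gravitationally radiative spacetimes

Fix a radiative point $p$, lying on the generator $z_0$. We work in a small neighbourhood of $p$ in $\mathcal J$ of the form interval $\times$ disc.

The projection $\xi\mapsto Y$ is injective. Otherwise some $\xi\ne0$ equals $\alpha\,\partial_u$ on this neighbourhood, with $\alpha(z_0)\ne0$ by Proposition 2. Near $p$ we can then choose a Bondi frame with $n=\pm\xi$. Proposition 1 gives $\sigma_{AB,u}=0$, which contradicts (4).

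In a *flat* frame, $q=dx^2+dy^2$, we shall meet the vector fields
$$\eta_k=u\,\partial_u-r\,\partial_r+(x-ky)\,\partial_x+(y+kx)\,\partial_y , \tag{8}$$
which project to $(1+ik)z\partial_z$. By Proposition 1 it suffices to establish the normal forms below on $\mathcal J$. We take the possible dimensions in turn.

**1) Case $\dim\mathfrak g=1$**

Away from the isolated zeros of $Y$, choose $z$ so that $Y=\partial_z$. In the corresponding flat frame $\xi=\partial_x+\alpha\partial_u$. The change $u\to u-\int\alpha\,dx$ gives $\xi=\partial_x$.

**2a) Case $\dim\mathfrak g=2$, Abelian**

Commuting holomorphic fields are proportional, so $Y_2=cY_1$. By injectivity the constant $c$ is not real.

If $Y_1(z_0)$ were zero, both Killing vectors would be parallel to $n$ at $p$, and a combination of them would vanish there. Proposition 2 excludes this. We can therefore choose $z$ and a basis such that, in the flat frame,
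$$\xi_1=\partial_x+\alpha_1\partial_u,\qquad \xi_2=\partial_y+\alpha_2\partial_u .$$
Commutativity says that $\alpha_1dx+\alpha_2dy$ is closed. Subtracting its potential from $u$ gives $\xi_1=\partial_x$ and $\xi_2=\partial_y$.

**2b) Case $\dim\mathfrak g=2$, non-Abelian**

Take a basis with $[\xi_1,\xi_2]=\xi_1$, and arrange $\xi_1=\partial_x$ as in Case 1. After a shift of $z$, the commutator gives $\xi_2=\eta_0+\alpha(y)\partial_u$.

Where $y\neq0$, solve $yf'-f=-\alpha$ and replace $u$ by $u+f(y)$. This gives $\xi_2=\eta_0$ and leaves $\xi_1$ unchanged.

**3) Case $\dim\mathfrak g=3$**

By Proposition 2, $\mathfrak g$ is transitive on $\mathcal J$ near $p$. Its projection is therefore transitive near $z_0$. We use two classical results.

* *Lie's theorem* [18]. A finite-dimensional complex Lie algebra of holomorphic vector fields in one variable, not all vanishing at $z_0$, is contained in $\mathfrak{sl}(2,\mathbb C)=\langle\partial_z,z\partial_z,z^2\partial_z\rangle$ for a suitable local coordinate $z$.
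* *Subalgebras of the Lorentz algebra* [19]. Up to conjugacy, the three-dimensional real subalgebras of $\mathfrak{sl}(2,\mathbb C)$ are $\mathfrak{su}(2)$, $\mathfrak{su}(1,1)$ and $\langle\partial_z,i\partial_z,\lambda z\partial_z\rangle_{\mathbb R}$ with $\lambda\ne0$. The only four-dimensional one is $\mathbb C\partial_z+\mathbb Cz\partial_z$.

Applying the first result to the complex span of the projected algebra shows that the projected algebra appears in the second.

Suppose first that it is $\mathfrak{su}(2)$ or $\mathfrak{su}(1,1)$, or that $\mathrm{Re}\,\lambda=0$. In the case of $\mathfrak{su}(1,1)$, transitivity keeps $z_0$ off the invariant circle. In all three cases the projected algebra is then the isometry algebra of a metric of constant curvature near $z_0$, in the conformal class of $q$. Use a Bondi frame with this metric. Then $\psi=0$ for all Killing vectors, so on $\mathcal J$ they commute with the translations $\Theta_a:u\mapsto u+a$.

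Let $\xi_0\in\mathfrak g$ project to the rotation $Y_0$ about $z_0$. By Proposition 2, $\xi_0(p)=c\,\partial_u$ with $c\neq0$. Let $\mathfrak m\subset\mathfrak g$ be the complement of $\xi_0$ that projects to the transvections at $z_0$, so that $[\xi_0,\mathfrak m]\subset\mathfrak m$. The surface
$$\mathcal S=\{\exp(\zeta)p:\ \zeta\in\mathfrak m\ \text{small}\}$$
is transverse to $n$.

The flow $\Phi_t$ of $\xi_0$ maps $\mathfrak m$ to itself and satisfies $\Phi_tp=\Theta_{ct}p$. Hence
$$\Phi_t\exp(\zeta)p=\exp(\Phi_{t*}\zeta)\,\Theta_{ct}\,p=\Theta_{ct}\exp(\Phi_{t*}\zeta)\,p\ \in\ \Theta_{ct}\mathcal S .$$
Choose $u$ to vanish on $\mathcal S$. Then $\xi_0(u)=c$ on $\mathcal S$. Since $\xi_0(u)$ does not depend on $u$, it equals $c$ everywhere near $p$.

By Proposition 1, the screw motion $Y_0+c\,\partial_u$ is an exact symmetry of (2). It preserves $q$, $\sigma$ and $M$, and therefore the scalar $M-\frac14D^AD^B\sigma_{AB}$. On the generator $z_0$ it equals $c\,\partial_u$, so the left-hand side of (3) vanishes there. Since $K$ is constant, (3) gives
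$$\sigma_{AB,u}=0,\qquad X_A=0\qquad\text{along the generator through }p. \tag{9}$$
Thus $\mathcal R(p)=0$, a contradiction. This excludes the Bianchi types IX, VIII and VII$_0$.

We are left with $\lambda=1+ik$, where $k\ge0$ after a reflection $y\to-y$ if necessary. Bring the Abelian ideal to the form $\partial_x,\partial_y$ as in Case 2a. The third vector is then $\eta_k+\alpha(x,y)\partial_u$.

Its commutators with $\partial_x$ and $\partial_y$ show that $\alpha_{,x}\partial_u$ and $\alpha_{,y}\partial_u$ belong to $\mathfrak g$. They vanish by injectivity. So $\alpha$ is constant, and a shift of $u$ removes it. Transitivity implies $u(p)\ne0$.

Together with the existence results of Secs. II B, III A and III B, this proves the main theorem.

**Theorem 1.** *Let an electrovacuum spacetime admit a piece of $\mathcal J$ and be gravitationally radiative. Then either it has no Killing vector, or its full Killing algebra has one of the following bases in suitable Bondi–Sachs coordinates with $q=dx^2+dy^2$:*

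| Case | Basis | Algebra |
|---|---|---|
| 1 | $\partial_x$ | one-dimensional |
| 2a | $\partial_x,\ \partial_y$ | Abelian |
| 2b | $\partial_x,\ \eta_0$ | non-Abelian |
| 3 | $\partial_x,\ \partial_y,\ \eta_k$ | Bianchi V for $k=0$; VII$_h$ with $h=k^{-2}$ for $k>0$ |

*Such coordinates exist near every radiative point in Cases 2a and 3, and near each point of a dense open set of radiative points in Cases 1 and 2b. The trivial algebra and every algebra in the table, for every $k\geq0$, is the full Killing algebra of a gravitationally radiative vacuum spacetime.*

The matter entered the proof only through the smoothness of $\Omega^{-2}T_{ab}$ and the sign of its flux in (3). The same list therefore holds for any source with these two properties, such as null dust or Yang–Mills fields with this fall-off.

Case 2a is boost-rotation symmetry written in a flat frame. To see this, put
$$x=\ln\tan(\theta/2),\qquad y=\phi,\qquad \bar u=u\sin\theta .$$
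This is a Bondi frame with the round metric $\sin^2\theta\,q$. In it, on $\mathcal J$,
$$\partial_y=\partial_\phi,\qquad -\partial_x=-\bar u\cos\theta\,\partial_{\bar u}-\sin\theta\,\partial_\theta .$$
These are the axial and boost vectors of [1], and $1/u$ is the variable $\sin\theta/\bar u$ used there. Thus any two independent commuting Killing vectors of a gravitationally radiative spacetime locally span a boost-rotation algebra, although $\phi$ need not be periodic.

**Corollary.** *An axially symmetric, gravitationally radiative electrovacuum spacetime has at most one further independent Killing vector. This vector commutes with the axial one and can be chosen to be the boost.*

*Proof.* The axial vector $\xi$ has a periodic flow, so $\mathrm{ad}\,\xi$ is semisimple with imaginary eigenvalues. In Cases 2b and 3, a non-zero element of the derived algebra has a non-zero nilpotent $\mathrm{ad}$. For every other non-zero element, $\mathrm{ad}$ has an eigenvalue with non-zero real part.

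Only Cases 1 and 2a remain. In Case 2a, a constant complex rescaling of $z$ gives $\xi=\partial_y$. ∎

### B. General structure of radiative spacetimes with three Killing vectors

We now determine the spacetimes of Case 3. In this part we assume, as in [1,3], that $F$ shares the symmetries of the metric. We use matrix notation for the indices $A,B$, and put
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \Lambda=1+kJ,\qquad\text{so that}\quad [\eta_k,\partial_A]=-\Lambda^B{}_A\,\partial_B .$$

#### 1. Reduction of the field equations

By the Maxwell equations, the scalars $F(\partial_x,\partial_y)$ and ${*F}(\partial_x,\partial_y)$ are constant. Differentiation along $\eta_k$ multiplies each of them by $-\mathrm{tr}\,\Lambda=-2$, so both vanish.

Split the tangent space into the span of $\xi_1=\partial_x$, $\xi_2=\partial_y$ and its orthogonal complement. Then $F$ has only mixed components, so the Ricci tensor has none. It follows [11] that the twist scalars $\omega_A={*(\xi_1\wedge\xi_2\wedge d\xi_A)}$ are constant. Since $\eta_k(\omega_A)=-(2+\Lambda)^B{}_A\,\omega_B$, they vanish too.

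The orthogonal planes, spanned by $\partial_r$ and $\partial_u+U^A\partial_A$, are therefore integrable. This gives $U^A{}_{,r}=0$, and hence $U^A=0$.

We also have $F=d(A_B\,dx^B)$ with $A_B=A_B(u,r)$. The Lie derivative of this potential along $\eta_k$ has constant coefficients. Because $\Lambda$ is invertible, we can make it vanish by adding constants to $A_B$.

Consider any metric $\gamma_{ij}dx^idx^j+r^2h_{AB}dx^Adx^B$ with $\det h=1$ that depends only on $x^i=(u,r)$. Its Ricci tensor has $R_{iA}=0$ and
$$R^A{}_B=-\frac{1}{2r^2}\Big[\nabla^i(r^2h^{-1}\nabla_ih)+\Box(r^2)\,1\Big]^A{}_B,$$
$$R_{ij}=R_{ij}[\gamma]-\frac2r\nabla_i\nabla_jr-\frac14\mathrm{tr}\,(h^{-1}h_{,i}\,h^{-1}h_{,j}), \tag{10}$$
where $\nabla$ and $\Box$ refer to $\gamma$.

For the metric (2), $\Box(r^2)=2e^{-2\beta}V_{,r}$. Here $T^A{}_A=0$, so $V=-2M(u)$. Let TF denote the trace-free part. The trace-free $AB$ equation, the Maxwell equations and the $rr$ equation are
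$$(r^2h^{-1}h_{,r})_{,u}+(r^2h^{-1}h_{,u}+2Mr\,h^{-1}h_{,r})_{,r}=-4\Big[h^{-1}\Big(A_{,u}A_{,r}^T+A_{,r}A_{,u}^T+\frac{2M}rA_{,r}A_{,r}^T\Big)\Big]^{\rm TF},$$
$$(h^{-1}A_{,r})_{,u}+\Big(h^{-1}A_{,u}+\frac{2M}rh^{-1}A_{,r}\Big)_{,r}=0, \tag{11}$$
$$\beta_{,r}=\frac r{16}\mathrm{tr}\big[(h^{-1}h_{,r})^2\big]+\frac1{2r}A_{,r}^Th^{-1}A_{,r}.$$

The $rA$ and $uA$ equations hold identically. By the Bondi–Sachs lemma [17], the contracted Bianchi identities then imply the $ur$ equation. They also show that $r^2(R_{uu}-8\pi T_{uu})$ is independent of $r$. Its vanishing at infinity is (3). Thus (3) and (11) are equivalent to the full system.

Now introduce
$$s=\frac1{ur},\qquad \mathcal O(u)=\exp(kJ\ln|u|).$$
The function $s$ and the one-forms $du/u$ and $u^{-1}\mathcal O^T(dx,dy)^T$ are invariant under $\mathfrak g$. Invariance of $g$ and $F$ therefore means
$$g=e^{2\beta(s)}\Big(\frac{2m}{u^3r}\,du^2-2\,du\,dr\Big)+r^2\big(\mathcal OH(s)\mathcal O^T\big)_{AB}dx^Adx^B,\qquad A=\frac1u\,\mathcal OB(s). \tag{12}$$
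Here $m$ is constant, $\det H=1$, $H(0)=1$ and $\beta(0)=0$. The functions $\beta,H,B$ are smooth up to $s=0$.

Let a prime denote $d/ds$, and put
$$P=H^{-1}H',\qquad Q=H^{-1}[J,H],$$
$$E=(s+ms^3)B'+(1-kJ)B,\qquad S=\big[H^{-1}(EB'^T+B'E^T)\big]^{\rm TF}.$$
Using $u\,\partial_us=r\,\partial_rs=-s$ and $u\,\partial_u\mathcal O=kJ\mathcal O$, we turn (11) into
$$2s(1+ms^2)P'+2ms^2P-k\Big([J,P]+Q'-\frac{2Q}s\Big)=-4s^2S, \tag{13}$$
$$2\big[(s+ms^3)H^{-1}B'\big]'+(1-kJ)H^{-1}B'+\big[H^{-1}(1-kJ)B\big]'=0, \tag{14}$$
$$\beta'=-\frac s{16}\mathrm{tr}\,(P^2)-\frac{s^3}2B'^TH^{-1}B'. \tag{15}$$

Write $\Sigma_0=H'(0)$ and $B_0=B(0)$. The matrix $\Sigma_0$ is symmetric and trace-free, so it anticommutes with $J$. Hence
$$\sigma=u^{-1}\mathcal O^2\Sigma_0,\qquad \mathcal R=u^{-3}(1-kJ)(1-2kJ)\,\mathcal O^2\Sigma_0,\qquad X=-u^{-2}(1-kJ)\,\mathcal OB_0 .$$
The spacetime is gravitationally radiative exactly when $\Sigma_0\ne0$. With $M=m/u^3$, Eq. (3) becomes
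$$3m=\tfrac18(1+4k^2)\,\mathrm{tr}\,(\Sigma_0^2)+(1+k^2)\,|B_0|^2 . \tag{16}$$

#### 2. Existence and uniqueness

The system (13), (14) is singular at $s=0$. To solve it, parametrize $H$ by a symmetric trace-free matrix $\Sigma(s)$:
$$H=w\,1+Z,\qquad Z=s\,\Sigma(s),\qquad w=\big(1+\tfrac12\mathrm{tr}\,(Z^2)\big)^{1/2}.$$
Then $H^{-1}=w\,1-Z$ and $\Sigma(0)=\Sigma_0$.

Equation (13) is equivalent to its symmetric part. Indeed, the difference of its two sides is $H^{-1}$ times a symmetric matrix. If its symmetric part vanishes, it is a multiple of $J$. But $HJ$ is not symmetric, because $HJ+JH=2wJ$.

The symmetric parts of $P$, $Q$ and $[J,P]$ are, respectively,
$$\Pi=wZ'-w'Z,\qquad 2wJZ,\qquad 2J\Pi .$$
Moreover, $\Pi+(wZ)'-2wZ/s=2ws\Sigma'$. After division by $2s$, Eq. (13) thus reads
$$(1+ms^2)\Pi'+ms\,\Pi-2kwJ\Sigma'=-s\,(S+S^T). \tag{17}$$

In this equation
$$\Pi'=wZ''-w''Z,\qquad Z''=s\Sigma''+2\Sigma',\qquad ww''=\tfrac12\mathrm{tr}(ZZ''+Z'^2)-w'^2 .$$
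So $Z''$ enters (17) through a linear map of the form $1+O(s^2)$. Similarly, $sB''$ enters (14) through the invertible matrix $2(1+ms^2)H^{-1}$.

Solving for the highest derivatives of $W=(\Sigma,B)\in\mathbb R^4$ gives
$$sW''+LW'=N(W)+s\,\Psi(s,W,W'), \tag{18}$$
$$L=\mathrm{diag}\,(2-2kJ,\ 2-kJ),\qquad N(W)=\big(0,\ \tfrac12\Sigma(1-kJ)B\big).$$
The function $\Psi$ is analytic near $s=0$ for all values of its other arguments.

Since $L-2$ is skew, $\|t^{L-1}\|=t$ for $t>0$. Every non-zero solution of $sv'+Lv=0$ is unbounded at $s=0$. The solutions of (18) that are $C^1$ up to $s=0$, with $W(0)=W_0$, are therefore exactly the solutions of
$$W'(s)=\int_0^1t^{L-1}\Big[N\big(W(ts)\big)+ts\,\Psi\big(ts,W(ts),W'(ts)\big)\Big]dt,\qquad W(s)=W_0+\int_0^sW' .$$

Regard the right-hand side as a map acting on $W'$, for $|s|\le\epsilon$. On the unit ball about the constant $L^{-1}N(W_0)$ in the supremum norm, its values differ from that constant by $O(\epsilon)$, and its Lipschitz constant is $O(\epsilon)$.

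For small $\epsilon$ it is thus a contraction, both on continuous functions on a one-sided real interval and on bounded holomorphic functions on a disc. Hence there is exactly one solution, and it is analytic. Equation (15) then determines $\beta$.

Finally, take $\Omega=1/r=us$. Then $\Omega^2g$ and $F$ are analytic at $\Omega=0$, where $\Omega^2g$ equals $2\,du\,d\Omega+dx^2+dy^2$. So Definition 1 holds. When $\Sigma_0\ne0$, Proposition 2 excludes a fourth Killing vector. We have proved:

**Theorem 2.** *Choose $k\ge0$, a symmetric trace-free matrix $\Sigma_0\ne0$, a vector $B_0\in\mathbb R^2$ and a sign of $u$. Define $m$ by (16). Then (13)–(15) have a unique solution smooth up to $s=0$, with $H$ symmetric, $\det H=1$ and*
$$H(0)=1,\qquad H'(0)=\Sigma_0,\qquad B(0)=B_0,\qquad \beta(0)=0 .$$
*This solution is analytic. It makes (12) a gravitationally radiative electrovacuum spacetime with a piece of $\mathcal J$ and exactly three Killing vectors. The spacetime is vacuum if and only if $B_0=0$.*

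*Conversely, let a gravitationally radiative electrovacuum spacetime have three independent Killing vectors that preserve $F$. Then it belongs to this family near each radiative point.*

A constant rotation of $(x,y)$ diagonalizes $\Sigma_0$. This leaves four continuous parameters, or two in vacuum. Since
$$g^{ab}s_{,a}s_{,b}=-2e^{-2\beta}s^3(1+ms^2),$$
the group orbits are spacelike for $u>0$ and timelike for $u<0$.

### C. Symmetries compatible with electromagnetic radiation

Suppose now only that $X\ne0$ at a point $p\in\mathcal J$. We no longer assume that $F$ is invariant.

The tensor $\hat T_{ab}=4\pi\Omega^{-2}T_{ab}$ is smooth and has weight $-2$, and $\hat T(n,n)=X_AX^A$. Near $p$ on $\mathcal J$ define
$$\tau=\frac{\hat T(n,\cdot)}{\hat T(n,n)},\qquad \chi=\hat T(n,n)^{1/4}.$$
These have weights $1$ and $-1$. As in (7), $\mathfrak g$ preserves the Riemannian metric $\chi^2(q+\tau\otimes\tau)$ and the vector $\chi^{-1}n$. The isotropy at a point therefore consists at most of rotations about $n$, and $\dim\mathfrak g\le4$.

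Suppose $\dim\mathfrak g=4$. Then $\mathfrak g$ is transitive near $p$. At each nearby point of $\mathcal J$ some $\zeta\in\mathfrak g$ vanishes and acts as a non-trivial rotation.

The projection $\xi\mapsto Y$ is again injective. To see this, suppose its kernel is non-zero. On a smaller open set we may choose a Bondi frame in which $\partial_u\in\mathfrak g$. Then $\tau=du+b_A(x^B)\,dx^A$. For any element $\alpha\partial_u$ of the kernel we have $0=\mathcal L_{\alpha\partial_u}\tau=d\alpha$, so $\alpha$ is constant.

Apply this to $[\zeta,\partial_u]=-\psi_\zeta\partial_u$. It shows that $\psi_\zeta$ is constant. This constant is zero, because $\zeta(\chi)=-\psi_\zeta\chi$ and $\zeta$ has a zero. So $q$ has a rotational isometry about every point, and $K$ is constant. Since $\partial_u$ is a Killing vector, (3) gives $X=0$, a contradiction.

By the two classical results quoted in Case 3, the projected algebra is $\mathbb C\partial_z+\mathbb Cz\partial_z$. The normalization used there gives the basis
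$$\partial_x,\qquad\partial_y,\qquad\eta_0,\qquad x\partial_y-y\partial_x+c\,\partial_u ,$$
with $c$ constant. The commutator of the last two vectors is $-c\,\partial_u$, so $c=0$.

By Proposition 1 the metric (2) is plane symmetric, so $h=1$ and $U^A=0$. The principal null directions of $F$ are determined by $T_{ab}$ and are thus invariant under the rotations. They must be among $\partial_r$ and $\ell=\partial_u-(V/2r)\partial_r$.

The direction $\ell$ is not principal near $p$, because $\hat T(\ell,\ell)\to X_AX^A>0$. Hence $F$ is null and $T\propto du^2$. Equations (10) now give $\beta=0$ and $V=-2M(u)$. Invariance under $\eta_0$ gives $M=m/u^3$, and (3) gives $m>0$. Thus
$$g=\frac{2m}{u^3r}\,du^2-2\,du\,dr+r^2(dx^2+dy^2). \tag{19}$$

Finally, suppose that $\mathfrak g$ preserves $F$, and that $X\ne0$ and $X_{,u}\ne0$ at $p$. The classification in Sec. II A 3 used radiation in three ways, and each has a replacement:

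* The covector $X$ has weight $-1$ and is preserved by no rotation. So no non-zero Killing vector vanishes at $p$.
* A Killing vector $\partial_u$ would force $X_{,u}=0$. So the projection is injective.
* Equation (9) contradicts $X\neq0$. So types VII$_0$, VIII and IX are excluded.

This establishes the last result.

**Theorem 3.** *Let an electrovacuum spacetime admit a piece of $\mathcal J$, with electromagnetic news $X\ne0$ at a point $p$. Then it has at most four Killing vectors. If it has four, its metric near $p$ is (19) with $m>0$.*

*If all Killing vectors preserve $F$, there are at most three. If moreover $X_{,u}\ne0$ at $p$, the Killing algebra is trivial or has one of the normal forms of Theorem 1.*

## III. EXAMPLES IN GRAVITY AND ELECTROMAGNETISM

The metrics below belong to known families. We determine their full Killing algebras in order to complete the proof of Theorem 1 and to show that Theorem 3 is sharp.

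### A. The Robinson–Trautman waves

Let $c(u)$ be a complex function with $c\,\dot c\ne0$, where the dot denotes $d/du$. Put $f=\mathrm{Re}\,(c(u)z)$. The metric
$$g=2rf_{,u}\,du^2-2\,du\,dr+r^2e^{-2f}\,dz\,d\bar z$$
is a Robinson–Trautman vacuum solution of type N [11]. It satisfies Definition 1 with $\Omega=1/r$. Its Weyl tensor is proportional to $r^{-1}e^{2f}c\,\dot c$, so every point of $\mathcal J$ is radiative.

A Killing vector preserves the principal null direction, and hence the foliation $u=\text{const}$. On $\mathcal J$ it thus has the form $a(u)\partial_u+Y$ with $a$ real. The weights of $n=\partial_u$ and $q=e^{-2f}dz\,d\bar z$ give
$$\dot a=\mathrm{Re}\,\big(Y_{,z}-cY-a\dot c\,z\big).$$

The holomorphic function in brackets has a real part independent of $z$. It is therefore itself independent of $z$, so $Y_{,zz}-cY_{,z}=a\dot c$. Differentiating in $z$ gives $Y_{,zzz}=cY_{,zz}$ for all $u$, and hence $Y_{,zz}=0$.

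Writing $Y=\lambda z+\mu$, we obtain the necessary conditions
$$a\,\dot c=-\lambda c,\qquad \dot a=\mathrm{Re}\,(\lambda-\mu c). \tag{20}$$
We take $u>0$ and make three choices of $c$.

* **$c=1+iu$.** Then $a=i\lambda-\lambda u$, which is real only if $\lambda=0$. The second condition gives $\mu=0$. There is no Killing vector.
* **$c=-iu$.** Then $a=-\lambda u$ with $\lambda$ real, and $-\lambda=\lambda-u\,\mathrm{Im}\,\mu$. So $\lambda=\mathrm{Im}\,\mu=0$. Only $\partial_x$ remains, and it is a Killing vector because $f=uy$. This is Case 1.
* **$c=-i/u$.** Then $a=\lambda u$, and $\lambda$ and $\mu$ are real. Both $\partial_x$ and $\eta_0$ are Killing vectors because $f=y/u$. This is Case 2b.

The last spacetime radiates and has two Killing vectors, yet it is not boost-rotation symmetric, even locally.

### B. The C-metric

Let $\mathcal G(x)=1-x^2-2mAx^3$, with positive constants $m$ and $A$. The C-metric [1] is
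$$g=\frac1{A^2(x+y)^2}\Big[\mathcal G(-y)\,dt^2-\frac{dy^2}{\mathcal G(-y)}+\frac{dx^2}{\mathcal G(x)}+\mathcal G(x)\,d\varphi^2\Big].$$
Take $\Omega=A(x+y)$, in a region where $\mathcal G(x)>0$.

On $\mathcal J$ the tensor $\Omega^{-1}\hat C_{abcd}$ is non-zero and of type D, with principal directions in the $(t,y)$ plane. The generator $n$ has the non-zero $x$-component $A\,\mathcal G(x)$, so it is not principal. Therefore $\mathcal R\ne0$.

The Kretschmann scalar determines $x+y$. The squared norm of its gradient, $A^2(x+y)^2[\mathcal G(x)-\mathcal G(-y)]$, is a second invariant, functionally independent of the first on a dense set. This excludes Case 3, whose orbits near $\mathcal J$ are three-dimensional.

So $\partial_t$ and $\partial_\varphi$ span the full algebra, which realizes Case 2a.

### C. The Joseph solution

Theorem 2 with $B_0=0$ realizes Case 3 in vacuum for every $k$. For $k=0$ the equations can be integrated in closed form.

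Equation (13) gives $P=(1+ms^2)^{-1/2}\,\Sigma_0$. By (16) we may take $\Sigma_0=2\sqrt{3m}\;\mathrm{diag}(1,-1)$. With $\sinh\rho=\sqrt m/(ur)$, the metric is
$$g=\frac1{\cosh^3\rho}\Big(\frac{2m}{u^3r}\,du^2-2\,du\,dr\Big)+r^2\big(e^{2\sqrt3\rho}\,dx^2+e^{-2\sqrt3\rho}\,dy^2\big).$$

For $u>0$ this is Joseph's Bianchi V vacuum solution [15], written in Bondi coordinates. By Theorem 2, this solution and its counterpart with $u<0$ are, near their radiative points, the only radiative vacuum spacetimes of Bianchi type V.

### D. Null electromagnetic fields

The plane-symmetric Vaidya metric (19) solves the Einstein–Maxwell equations with
$$F=\sqrt{3m}\;d(u^{-1})\wedge dx .$$
Indeed, $k=0$, $H=1$, $\beta=0$ and a constant $B$ with $|B|^2=3m$ satisfy (13)–(16). The metric has the four Killing vectors $\partial_x$, $\partial_y$, $\eta_0$ and $x\partial_y-y\partial_x$, so the bound in Theorem 3 is attained. The last of these vectors does not preserve $F$.

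The condition $X_{,u}\ne0$ in Theorem 3 cannot be dropped. Let $f(x)$ be a local solution of $f''=-2x^2e^{2f}$. Then $q=e^{2f}(dx^2+dy^2)$ has $K=2x^2$. Consider
$$g=-K\,du^2-2\,du\,dr+r^2q,\qquad F=du\wedge dx .$$
Both $F$ and ${*F}=\pm\,du\wedge dy$ are closed. For this Robinson–Trautman metric the only remaining field equation [11] is $D^AD_AK=4X_AX^A$, and both sides equal $4e^{-2f}$.

This solution has $X\ne0$. It is nevertheless invariant under $\partial_u$, which is tangent to the generators of $\mathcal J$. Time-independent electromagnetic news of this kind already appears in [3], where it is removed by requiring boundedness on the axis.
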